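\documentclass[12pt]{iopart}

\usepackage{cite}
\usepackage{braket}
\usepackage{amssymb}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Optimal Measurement of Residuals in the Projective Quantum Eigensolver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{indented}
\item[]
\end{indented}

\begin{abstract}
The Projective Quantum Eigensolver (PQE) has been run on hardware with a shift rule that measures its $N$ residuals one at a time. We show that an echo circuit, which needs no ancilla and works for any ansatz, measures all of them from the same shots. For a Hamiltonian of Pauli 1-norm $\lambda$, the number of shots for a root-mean-square error $\eta$ in the residual vector falls from $N^2\lambda^2/\eta^2$ to $2N\lambda^2/\eta^2$, and $O(\lambda^2\epsilon^{-2}\log N)$ shots give every residual to within $\epsilon$. We prove that no algorithm that runs a black-box ansatz only forwards can do this. Even with adaptivity and entanglement between runs, such an algorithm needs $\Omega(N^2/\eta^2)$ and $\Omega(N/\epsilon^2)$ runs for the two tasks. The cost $N/\eta^2$ is optimal for shots that use the ansatz a bounded number of times. Noise in the reversed circuit and in the readout biases the residuals only in proportion to the energy standard deviation of the trial state, so it cannot displace an exact solution. For the $n$-site critical transverse-field Ising model with the complete ansatz, the saving over the published protocol exceeds $2^{n-6}$. All results are analytical.
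\end{abstract}

\vspace{2pc}

\maketitle

\section{Introduction}

Hybrid algorithms for noisy, intermediate-scale quantum (NISQ) devices \cite{Preskill} trade long circuits for many repetitions of short ones. The number of repetitions, or shots, then becomes a limit of its own. In the variational quantum eigensolver (VQE) \cite{Peruzzo}, each component of the gradient normally requires its own circuits, and there are obstructions to removing this overhead in general \cite{Abbas}. Long runs are also exposed to drift in the device.

In this work, we determine how many shots are needed to measure the residuals of the projective quantum eigensolver (PQE) of Stair and Evangelista \cite{Stair}. Misiewicz and Evangelista gave the first hardware implementation of PQE \cite{ME}. They introduced the reference-shift rule, which obtains each residual from two energies, and applied it to H\textsubscript{2} and to the transverse-field Ising model (TFIM). Shot noise and readout calibration both affected their accuracy, and they found no meaningful difference between PQE and VQE. Other studies have supplied energy error bounds and a better optimizer \cite{Plazanet} and a Monte Carlo variant \cite{Filip}. For that variant, Baid and Filip recently lowered the standard error five- to tenfold by grouping terms and allocating shots \cite{Baid}.

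The circuit that we analyze has several precedents. Selected PQE reverses the ansatz after a short time evolution in order to sample approximate residual magnitudes \cite{Stair}, and the contracted quantum eigensolver reads its residuals from the response to a short evolution \cite{Smart}. Bowles, Wierichs and Park measure the gradients of commuting generators in parallel \cite{Bowles}. Li and coworkers exchange the roles of generator and observable, with or without an ancilla \cite{Li}. The closest construction is that of Lin and Chen \cite{Lin}, who decode all gradients of the Hopf ansatz from the output parities of a single circuit, using an ancilla, a controlled observable and a reversed frame. Suppression of noise bias by an echo has also been reported for moments of observables \cite{EME}. Our estimator combines these ideas with the triangle shift rule \cite{Banchi}, and we do not claim parallel readout itself as new.

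Less is known about what is lost when a circuit cannot be reversed. Tang and Wright showed that estimating a single amplitude then takes $\Omega(\epsilon^{-2})$ calls \cite{TW}. Yoshida, Miyazaki and Murao showed that estimating an isometry obeys the standard quantum limit \cite{Yoshida}. To our knowledge, no lower bound that grows with the number of residuals has been given for PQE.

The present article proves such bounds, together with an estimator that beats every forward-only method by a factor of order $N$ and an analysis of its bias under noise. We report no hardware data or simulations. What we improve is the cost and robustness of the optimization in Reference \citenum{ME}, whose final energy measurement is left unchanged. Section \ref{sec:bg} reviews PQE and the shift rules. Section \ref{sec:echo} presents the echo rule, first without and then with noise. Section \ref{sec:lower} gives the lower bounds and their consequence for VQE, and Section \ref{sec:tfim} treats the TFIM. We close in Section \ref{sec:closing}, and the longer proofs are in the appendices.

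\section{Background}
\label{sec:bg}

\subsection{Projective Quantum Eigensolver}

Let $H$ act on $n$ qubits, let $U=U(\theta)$ be the ansatz, and let $\ket{\psi}=U\ket{\Phi_0}$ be the trial state. We write $E$ for its energy and $\sigma=\|(H-E)\psi\|$ for its energy standard deviation. PQE seeks a root of the $N$ residuals
\begin{equation}
r_\mu=\mathrm{Re}\,\bra{\Phi_\mu}U^\dagger HU\ket{\Phi_0}.
\end{equation}
In both the fermionic and the spin applications of Reference \citenum{ME}, the states $\ket{\Phi_0}$ and $\ket{\Phi_\mu}$ are distinct bitstrings up to known signs, which we omit. After absorbing $X$ gates into $U$, we may take $\ket{\Phi_0}=\ket{0\cdots0}$ and identify $\mu$ with the nonempty set of qubits that are flipped in $\ket{\Phi_\mu}$. We drop the constant term of $H$ and write $H=\sum_jh_jP_j$ for Pauli strings $P_j$, with $\lambda=\sum_j|h_j|$.

Throughout, $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a matrix, and $\|\cdot\|_1$ is the trace norm.

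\subsection{Shift Rules}

\subsubsection{Reference-Shift Rule}

Let $E_\mu^\pm$ be the energy of $U(\ket{\Phi_0}\pm\ket{\Phi_\mu})/\sqrt2$. The rule of Reference \citenum{ME} is
\begin{equation}
r_\mu=\frac12\left(E_\mu^+-E_\mu^-\right).
\end{equation}
If the sign is drawn uniformly and $P_j$ is drawn with probability $|h_j|/\lambda$, one shot gives an unbiased estimate of $r_\mu$ with values $\pm\lambda$. Dividing $S$ shots among the residuals gives a mean squared error $\Ex\|\hat r-r\|^2\le N^2\lambda^2/S$. Grouping commuting terms can lower the prefactor, but each shot still serves a single residual.

\subsubsection{Triangle Shift Rule}

Let $G$ be Hermitian and let $a>0$. For each integer $k$, set
\begin{equation}
\label{eq:pk}
p_k=\frac{4}{\pi^2(2k+1)^2},\qquad t_k=\frac{(2k+1)\pi}{4a}.
\end{equation}
The $p_k$ sum to one. The Fourier series of a triangle wave gives $2a\sum_kp_k(-1)^ke^{it_k\omega}=i\omega$ for $|\omega|\le2a$. Taking matrix elements between eigenvectors of $G$, we obtain the rule of Reference \citenum{Banchi} in operator form:
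\begin{equation}
\label{eq:triangle}
\mathcal L(\rho)\equiv2a\sum_kp_k(-1)^k\,e^{it_kG}\rho\,e^{-it_kG}=i[G,\rho].
\end{equation}
It holds whenever $\rho$ is supported on eigenvalues of $G$ that lie in an interval of length $2a$.

\section{Results}

\subsection{The Echo Rule}
\label{sec:echo}

\subsubsection{Protocol Details}

Write $H=\sum_gH_g$, where the exponential of each fragment can be implemented. A fragment may be a single Pauli term or a commuting group. For each one, choose a center $m_g$ and a half-width $R_g>0$, and set $R=\sum_gR_g$. One shot consists of three steps.
\begin{enumerate}
\item Independently draw a fragment $g$ with probability $R_g/R$, an integer $k$ with probability $p_k$, and a uniformly random subset $b$ of the qubits.
\item Prepare $U^\dagger e^{it_kH_g}U\ket{\Phi_0}$, with $a=R_g$ in Eq.~\ref{eq:pk}. We call the middle factor the kick.
\item Measure the qubits in $b$ along $Y$ and the others along $X$, with outcomes $s_q=\pm1$.
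\end{enumerate}
This single shot gives an estimate of every residual,
\begin{equation}
\label{eq:echo}
\hat r_\mu=2R\,(-1)^k\,\chi_{\mu b}\prod_{q\in\mu}s_q,\qquad \chi_{\mu b}=\sin\left(\frac\pi2|\mu\cap b|\right).
\end{equation}
We call Eq.~\ref{eq:echo} the \textit{echo rule}. For single Pauli fragments we take $m_j=0$ and $R_j=|h_j|$. Then $R=\lambda$, and the kick is just $\exp(\pm i\pi P_j/4)$ up to a phase.

\subsubsection{Exact Results}

The window $[m_g-R_g,m_g+R_g]$ need not contain the whole spectrum of $H_g$. Let $\psi^{\rm out}_g$ be the component of $\psi$ on eigenvalues outside the window, and let $\tau_g=\|(H_g-m_g)\psi_g^{\rm out}\|$.

\begin{theorem}
\label{thm:echo}
For every $U$ and every $\mu$,
\begin{equation}
|\Ex\hat r_\mu-r_\mu|\le4\sum_g\tau_g,\qquad \Ex\hat r_\mu^2=2R^2,\qquad|\hat r_\mu|\le2R.
\end{equation}
If all $\tau_g$ vanish, the average of $S$ shots is unbiased and has mean squared error at most $2NR^2/S$. If in addition $S\ge8R^2\epsilon^{-2}\ln(2N/p)$, all $N$ residuals are within $\epsilon$ with probability at least $1-p$.
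\end{theorem}

\noindent\textit{Proof.} The product in Eq.~\ref{eq:echo} is the measured value of the Pauli string $Q_{\mu b}$ that has $Y$ on $\mu\cap b$ and $X$ on the rest of $\mu$. With $\ell=|\mu\cap b|$, we have $Q_{\mu b}\ket{\Phi_0}=i^\ell\ket{\Phi_\mu}$. For odd $\ell$, $i^\ell=i\chi_{\mu b}$, and therefore
\begin{equation}
\label{eq:response}
\mathrm{tr}\left(UQ_{\mu b}U^\dagger\,i[H,\ket\psi\!\bra\psi]\right)
=i\bra{\Phi_0}[Q_{\mu b},U^\dagger HU]\ket{\Phi_0}=2\chi_{\mu b}\,r_\mu .
\end{equation}
For even $\ell$, $\chi_{\mu b}=0$. Since $\mu$ is nonempty, $\ell$ is odd with probability $1/2$. This gives the second moment. It also shows that the operator
\begin{equation}
M_\mu=\Ex_b\left[\chi_{\mu b}\,UQ_{\mu b}U^\dagger\right]
\end{equation}
satisfies $\|M_\mu\|\le1/2$ and $\mathrm{tr}(M_\mu\,i[H,\ket\psi\!\bra\psi])=r_\mu$. Averaging Eq.~\ref{eq:echo} over the outcomes and the random choices gives
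\begin{equation}
\label{eq:mean}
\Ex\hat r_\mu=\sum_g\mathrm{tr}\left(M_\mu\,\mathcal L_g(\ket\psi\!\bra\psi)\right),
\end{equation}
where $\mathcal L_g$ is the map in Eq.~\ref{eq:triangle} with $G=H_g$ and $a=R_g$. If all $\tau_g$ vanish, the right side equals $r_\mu$. Otherwise, \ref{app:bias} bounds the difference. The last claim is Hoeffding's inequality with a union bound. \hfill$\square$

\medskip
The freedom to choose narrow windows lets the rule profit from grouping. Suppose that, in the state $\psi$, the probability that $|H_g-m_g|>x$ is at most $2\exp(-x^2/2v_g^2)$. Integrating this tail with $R_g=\kappa v_g$ gives $\tau_g^2\le(2\kappa^2+4)v_g^2e^{-\kappa^2/2}$. With $v=\sum_gv_g$, a bias below $\epsilon\le v/2$ then needs only $R^2=O(v^2\log(v/\epsilon))$. Up to logarithms, all residuals together cost $v^2/\epsilon^2$ shots, which is what the same tail assumption gives for one grouped energy measurement.

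\subsubsection{Results with Noise}

The echo doubles the circuit depth, and Reference \citenum{ME} found gate errors to be a severe limitation. We now show that errors in the added half contribute to the bias much less than errors in the first half.

Let each window contain the spectrum of its fragment. Suppose that the device prepares a state $\rho$ independent of $g$, $k$ and $b$, and that each kick is within diamond-norm distance $\delta_{\rm kick}$ of the ideal one. Everything after the kick may be an arbitrary measurement that depends on $b$ but not on $g$ or $k$. Let $M_{\mu b}$ be the Hermitian operator whose expectation value, in the state after the kick, is the mean of $\prod_{q\in\mu}s_q$. For any $w\ge0$, any operator $\rho'$ that commutes with $H$, and any real $c_\mu$, define
\begin{equation}
\delta_{\rm in}=\|\rho-w\ket\psi\!\bra\psi-\rho'\|_1,\qquad
\delta_{\rm out}=\max_b\|M_{\mu b}-c_\mu UQ_{\mu b}U^\dagger\|.
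\end{equation}

\begin{theorem}
\label{thm:noise}
On such a device,
\begin{equation}
|\Ex\hat r_\mu-wc_\mu r_\mu|\le R\,(\delta_{\rm in}+\delta_{\rm kick})+w\,\sigma\,\delta_{\rm out}.
\end{equation}
\end{theorem}

\noindent\textit{Proof.} Let $\tilde M_\mu=\Ex_b[\chi_{\mu b}M_{\mu b}]$. Then $\|\tilde M_\mu\|\le1/2$ and $\|\tilde M_\mu-c_\mu M_\mu\|\le\delta_{\rm out}/2$. Replacing the kicks by ideal ones changes $\Ex\hat r_\mu$ by at most $R\delta_{\rm kick}$. With ideal kicks, the argument for Eq.~\ref{eq:mean} gives
\begin{equation}
\label{eq:noisymean}
\Ex\hat r_\mu=\mathrm{tr}\left(\tilde M_\mu\,i[H,\rho]\right).
\end{equation}
Because $[H,\rho']=0$ and $\|H-\sum_gm_g\|\le R$, replacing $\rho$ by $w\ket\psi\!\bra\psi$ changes this by at most $R\delta_{\rm in}$. Finally, $\|[H,\ket\psi\!\bra\psi]\|_1=2\sigma$, so replacing $\tilde M_\mu$ by $c_\mu M_\mu$ changes it by at most $w\sigma\delta_{\rm out}$. \hfill$\square$

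\medskip
Errors after the kick are thus multiplied by $\sigma$, which is zero at an eigenstate. They cannot displace an exact solution, even if they are coherent or correlated, or drift from shot to shot.

Classical readout errors are harmless for an inexact ansatz too. Random $X$ gates before readout turn them into bit flips that are independent of the true outcome \cite{Berg}. Such flips multiply the mean of each parity by a constant $c_\mu$. Provided that $c_\mu\ne0$, the roots are unchanged, and the optimization needs no calibration matrix. Attenuation does cost shots, by a factor $(wc_\mu)^{-2}$, and errors in $U$ and in the kick still enter at first order.

As an example, take the one-qubit model of H\textsubscript{2}, $H=h_xX+h_zZ$. Reference \citenum{ME} observed a distortion of the $X$ measurement axis relative to the $Z$ axis. If the $X$ axis tilts by $\alpha$, the reference-shift rule finds an eigenvector of $h_x\cos\alpha\,X+(h_z+h_x\sin\alpha)Z$, so its root moves at first order in $\alpha$. For the echo rule with accurate kicks and a prepared Bloch vector $(\nu_x,0,\nu_z)$, Eq.~\ref{eq:noisymean} gives
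\begin{equation}
\Ex\hat r=(h_x\nu_z-h_z\nu_x)\,\mathrm{tr}(\tilde MY).
\end{equation}
For any readout with $\mathrm{tr}(\tilde MY)\ne0$, this vanishes exactly when the prepared state commutes with $H$.

\subsubsection{Optimization}

Reference \citenum{ME} found that shot noise can make its optimizer take very large steps. Standard stochastic approximation \cite{Nemirovski} avoids this and carries the saving through to convergence. Let $\Theta$ be a closed convex set containing a root $\theta^*$. Suppose that a fixed preconditioner $B$, with $\|B\|\le1$, satisfies
\begin{equation}
\label{eq:stable}
e\cdot B\,\Ex\hat r(\theta)\ge\gamma\|e\|^2-\beta\|e\|,\qquad e=\theta-\theta^*,
\end{equation}
on $\Theta$ for some $\gamma>0$. Here $\beta$ accounts for bias. For an unbiased rule and a root with invertible Jacobian $J$, Eq.~\ref{eq:stable} holds on a small ball with $B=J^{-1}/\|J^{-1}\|$ and $\beta=0$.

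Start from $\theta_1\in\Theta$. At step $j$, take one shot, subtract $2B\hat r/[\gamma(j+1)]$ from $\theta_j$, and project onto $\Theta$. Let $a_j=\Ex\|\theta_j-\theta^*\|^2-\beta^2/\gamma^2$ and $C=8NR^2/\gamma^2$. Projection does not increase the distance to $\theta^*$. Using $\Ex\|\hat r\|^2=2NR^2$ and $2\beta\|e\|\le\gamma\|e\|^2+\beta^2/\gamma$, we find
\begin{equation}
a_{j+1}\le\frac{j-1}{j+1}\,a_j+\frac{C}{(j+1)^2}.
\end{equation}
By induction $a_j\le C/j$ for $j\ge2$. After $S$ shots in total,
\begin{equation}
\Ex\|\theta_{S+1}-\theta^*\|^2\le\frac{\beta^2}{\gamma^2}+\frac{8NR^2}{\gamma^2S}.
\end{equation}
The same argument for the reference-shift rule, with one random residual per shot, has $N^2\lambda^2$ in place of $2NR^2$.

\subsection{Lower Bounds}
\label{sec:lower}

\subsubsection{Model Details}

One would prefer to obtain this saving without reversing the circuit. To study whether that is possible, we define a \textit{forward algorithm} with $T$ calls. It knows $H$ and the reference states. It alternates arbitrary unitaries on a finite workspace with $T$ controlled applications of an unknown $U$, and it ends with an arbitrary measurement. By deferring measurements, this model covers adaptive choices, quantum memory and entanglement between runs. It includes shift rules, Hadamard tests and classical shadows of trial states, with any grouping or shot allocation.

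The hard instances have the form of the H\textsubscript{2} model,
\begin{equation}
\label{eq:hardH}
H=X_1-Z_1 .
\end{equation}
Given $N$ and $T$, choose $n$ with $2^n\ge2\times10^5N^2T^7$, so that $O(\log(2NT))$ qubits suffice. Let $\ket a=\ket{10\cdots0}$, and let the $\ket{\Phi_\mu}$ be $N$ other bitstrings whose first bit is 1. Call the $D=2^n-N-2$ bitstrings other than these and $\ket{\Phi_0}$ auxiliary.

Let $W$ be a unitary matrix with indices $1,\ldots,N,*$, and let $z_1,\ldots,z_T$ be distinct auxiliary bitstrings. Define $U$ by
\begin{eqnarray}
U\ket{\Phi_\mu}=\sum_\nu W_{\nu\mu}\ket{\Phi_\nu}+W_{*\mu}\ket a,\nonumber\\
U\ket{z_T}=\sum_\nu W_{\nu*}\ket{\Phi_\nu}+W_{**}\ket a,\label{eq:hardU}\\
U\ket a=\ket{z_1},\qquad U\ket{z_j}=\ket{z_{j+1}}\quad(j<T),\nonumber
\end{eqnarray}
with $U$ fixing every other bitstring. Since $H\ket{\Phi_0}=\ket a-\ket{\Phi_0}$, the residuals are
\begin{equation}
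r_\mu=\mathrm{Re}\,W_{*\mu}.
\end{equation}
The last column of $W$ is hidden at the end of the chain $z_1,\ldots,z_T$, which is too long to follow forwards. A single call to $U^\dagger$ on $\ket a$, in contrast, produces a state that has all the residuals as real parts of its amplitudes.

\subsubsection{Results}

\begin{theorem}
\label{thm:lower}
The following hold for the instances of Eqs.~\ref{eq:hardH} and \ref{eq:hardU}.
\begin{enumerate}
\item[(a)] Let $\epsilon\le1/4$. If, for every $U$, a forward algorithm with $T$ calls returns all residuals to within $\epsilon$ with probability at least $2/3$, then
\begin{equation}
T\ge\frac{N}{600\,\epsilon^2}.
\end{equation}
\item[(b)] For every forward algorithm with $T$ calls, there is a real $U$ with
\begin{equation}
\Ex\|\hat r-r\|^2\ge\frac{N^2}{8T+9N^2}.
\end{equation}
\item[(c)] Suppose an algorithm makes $S$ runs, each with at most $d$ controlled calls to $U$ or $U^\dagger$, and passes only classical information between runs. Then there is a real $U$ with
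\begin{equation}
\Ex\|\hat r-r\|^2\ge\frac{N}{8d^2S+8N}.
\end{equation}
\end{enumerate}
\end{theorem}

The proof occupies \ref{app:hide} through \ref{app:l2}. Rescaling $H$ restores the factor $\lambda^2$ in each cost, and Table \ref{tbl:cost} collects the consequences. In Euclidean error, the reference-shift rule is optimal up to a constant among forward algorithms. The echo rule is better by a factor of order $N$, and it is optimal up to a constant when $d$ is bounded. For a fixed error in each residual, the gap is exponential, $\log N$ against $N$.

\begin{table}[h!]
\begin{center}
\caption{Worst-case number of calls to the ansatz or its inverse for $\lambda=2$, with error $\epsilon\le1/4$ in every residual or root-mean-square error $\eta\le1/5$ in the residual vector. We take $N\ge2$.}
\label{tbl:cost}
\begin{tabular}{lcc}
\toprule
Method & Every residual & Residual vector\\
\midrule
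Reference-shift rule \cite{ME} & $O(N\epsilon^{-2}\log N)$ & $O(N^2\eta^{-2})$\\
Any forward algorithm & $\Omega(N\epsilon^{-2})$ & $\Omega(N^2\eta^{-2})$\\
Echo rule & $O(\epsilon^{-2}\log N)$ & $O(N\eta^{-2})$\\
Any algorithm with bounded $d$ & & $\Omega(N\eta^{-2})$\\
\bottomrule
\end{tabular}
\end{center}
\end{table}

These are black-box bounds. They do not restrict methods that exploit the gates of a particular ansatz, for example through small light cones or classical simulation.

\subsubsection{PQE and VQE Comparison}

The lower bound extends from residuals to the optimization itself. Take a real $U$ from Eq.~\ref{eq:hardU} and the trial states $UV(\theta)\ket{\Phi_0}$. Here $V(\theta)$ is a known product of $N$ rotations, one in the plane of $\ket{\Phi_0}$ and each $\ket{\Phi_\mu}$. Let $\Delta E$ be the trial energy minus its minimum over $\theta$.

\begin{corollary}
\label{cor:vqe}
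Every forward algorithm that makes $T$ calls and outputs parameters $\theta$ has, for some $U$,
\begin{equation}
\Ex\,\Delta E\ge\frac{N^2}{16(8T+9N^2)}.
\end{equation}
With $S$ echo shots, one attains $\Ex\,\Delta E\le4N/S$ for every such $U$.
\end{corollary}

\noindent\textit{Proof.} Let $r$ be the residual vector at $\theta=0$, so that $\|r\|\le1$. The state $V(\theta)\ket{\Phi_0}$ ranges over all real unit vectors $(u_0,u)$ in the span of $\ket{\Phi_0}$ and the $\ket{\Phi_\mu}$. Each $U\ket{\Phi_\mu}$ has first bit 1, so $\bra{\Phi_\mu}U^\dagger HU\ket{\Phi_\nu}=\delta_{\mu\nu}$. The energy is therefore
\begin{equation}
-u_0^2+\|u\|^2+2u_0\,u\cdot r=-y\cdot(1,r),
\end{equation}
where $y=(u_0^2-\|u\|^2,-2u_0u)$ ranges over all unit vectors in $\mathbb R^{N+1}$. With $\Omega=(1+\|r\|^2)^{1/2}$, we obtain
\begin{equation}
\Delta E=\frac\Omega2\left\|y-\frac{(1,r)}\Omega\right\|^2 .
\end{equation}
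Hence $-2u_0u$ estimates $r/\Omega$ with squared error at most $2\Delta E$. Project it onto the ball of radius $2^{-1/2}$, which contains $r/\Omega$. Then apply the map $x\mapsto x/(1-\|x\|^2)^{1/2}$, which sends $r/\Omega$ to $r$ and has Lipschitz constant $2^{3/2}$ on that ball. The result estimates $r$ with squared error at most $16\Delta E$, and Theorem \ref{thm:lower}(b) gives the first claim.

For the second, estimate $r$ by the echo rule with $R=2$. Choose $y=(1,\hat r)/\hat\Omega$, where $\hat\Omega=(1+\|\hat r\|^2)^{1/2}$. Since $2\Omega\hat\Omega\le\Omega^2+\hat\Omega^2$, we have $\Delta E=(\Omega\hat\Omega-1-r\cdot\hat r)/\hat\Omega\le\|\hat r-r\|^2/2$. Theorem \ref{thm:echo} completes the proof. \hfill$\square$

\medskip
The versions of PQE and VQE compared in Reference \citenum{ME} are both forward algorithms. On these instances, each needs $\Omega(N^2/\Delta E)$ shots for small $\Delta E$ with any optimizer, while $O(N/\Delta E)$ echo shots suffice. The corollary does not cover variants of VQE that also reverse the circuit. The echo rule does not, however, supply the gradient of a general ansatz. It relies on all residuals being defined at the input of $U$, whereas the generators of a gradient sit at different depths.

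\subsection{Transverse-Field Ising Model}
\label{sec:tfim}

The saving is not confined to worst-case instances. Consider the critical chain of Reference \citenum{ME} with $n\ge3$ sites,
\begin{equation}
H=-\sum_{q=1}^nZ_q+\sum_{q=1}^{n-1}X_qX_{q+1},\qquad\lambda=2n-1,
\end{equation}
and the complete even-parity ansatz, for which $N=2^{n-1}-1$. The published protocol measures the two sums as separate groups and gives each measurement the same number of shots. We show in \ref{app:tfim} that, without noise and at any parameter values, its mean squared error after $S$ shots is at least
\begin{equation}
\label{eq:tfimvar}
\frac{N(N+1)(E^2+2\lambda)}{4S}.
\end{equation}
The proof uses only the even-parity sector, so it also applies after qubit tapering. By Theorem \ref{thm:echo}, the shots needed for equal error satisfy
\begin{equation}
\label{eq:ratio}
\frac{S_{\rm shift}}{S_{\rm echo}}\ge2^{n-4}\,\frac{E^2+2\lambda}{\lambda^2}.
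\end{equation}
If the trial energy is no higher than the reference energy $-n$, the right side exceeds $2^{n-6}$. At the ground state, $E=1-\csc[\pi/(4n+2)]$ \cite{Pfeuty}, and the right side is at least $0.74$, $4.7$ and $33$ for $n=4$, $7$ and $10$. The bound therefore shows no saving at four sites. It does show one at seven sites, the largest chain in Reference \citenum{ME}, even when each echo shot is counted as two calls.

\section{Conclusions}
\label{sec:closing}

In this article, we have determined the cost of measuring the PQE residual vector, up to constants, in two settings. If the ansatz is a black box that runs only forwards, the cost is $N^2\lambda^2/\eta^2$, and the reference-shift rule already attains it. If each shot may also reverse the ansatz, but calls it only a bounded number of times, the cost is $N\lambda^2/\eta^2$, and the echo rule attains it with single-qubit measurements and no ancilla. The same factor of $N$ separates the echo rule from every forward-only eigensolver on the instances of Corollary \ref{cor:vqe}. Noise in the reversed circuit and in the readout does not displace an exact root.

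Several questions remain. The reversed circuit attenuates the signal, and only an experiment can show where this loss outweighs the factor of $N$ on a given device. The final energy must still be measured and mitigated by conventional means. Lastly, an echo shot estimates the residuals of operators that are not yet in the ansatz with no further quantum cost, which may be useful for selected PQE.

\appendix

\section{Bias from Narrow Windows}
\label{app:bias}

Fix $g$, let $G=H_g-m_g$, and write $\psi=\psi^{\rm in}+\psi^{\rm out}$. Equation \ref{eq:triangle} is exact on $\ket{\psi^{\rm in}}\!\bra{\psi^{\rm in}}$. The remainder of $\ket\psi\!\bra\psi$ is the Hermitian operator
\begin{equation}
K=\ket{\psi^{\rm out}}\!\bra\psi+\ket{\psi^{\rm in}}\!\bra{\psi^{\rm out}}.
\end{equation}
Since $R_g\|\psi^{\rm out}\|\le\tau_g$, we have $\|\mathcal L_g(K)\|_1\le2R_g\|K\|_1\le4\tau_g$. Also $\|GK\|_1\le\tau_g+R_g\|\psi^{\rm out}\|\le2\tau_g$, so $\|[G,K]\|_1\le4\tau_g$. Thus $\mathcal L_g(\ket\psi\!\bra\psi)$ differs from $i[H_g,\ket\psi\!\bra\psi]$ by at most $8\tau_g$ in trace norm. Equation \ref{eq:mean} and $\|M_\mu\|\le1/2$ give the bias stated in Theorem \ref{thm:echo}.

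\section{Hiding the Last Column}
\label{app:hide}

Draw the distinct auxiliary bitstrings $z_1,\ldots,z_T$ uniformly at random. Let $\Pi$ project the register on which $U$ acts onto $\ket{z_T}$. For a forward algorithm, let $\Psi_k$ be the state just before call $k$, and let $\Psi=\Psi_{T+1}$ be the final state. Our choice of $n$ gives $D-T\ge160000N^2T^7$, and hence
\begin{equation}
\label{eq:delta}
\delta\equiv2T\sqrt{\frac T{D-T}}\le\frac1{200NT^2}.
\end{equation}
The following is a hybrid argument \cite{BBBV} of the kind used to show that iterated functions must be evaluated in sequence \cite{Unruh}.

\begin{lemma}
\label{lem:hide}
For $k\le T$, $\Ex_z\|\Pi\Psi_k\|^2\le\delta^2$. This remains true if each call uses its own matrix $W$, chosen independently of $z$.
\end{lemma}

\noindent\textit{Proof.} Consider a modified run in which call $j$ uses Eq.~\ref{eq:hardU} with the shortened chain $z_1,\ldots,z_j$. Its state $\Psi_j'$ before call $j$ depends on $z$ only through $z_1,\ldots,z_{j-1}$. Given these, each of $z_j,\ldots,z_T$ is uniform on at least $D-T$ bitstrings. If $\Pi_{\ge j}$ projects onto their span, then
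\begin{equation}
\Ex_z\|\Pi_{\ge j}\Psi_j'\|^2\le\frac T{D-T}.
\end{equation}
The shortened and full unitaries agree on every input bitstring except $z_j,\ldots,z_T$. Exchanging the calls one at a time gives $\|\Psi_k-\Psi_k'\|\le2\sum_{j<k}\|\Pi_{\ge j}\Psi_j'\|$. Moreover, $\|\Pi\Psi_k'\|\le\|\Pi_{\ge k}\Psi_k'\|$. By Minkowski's inequality, the root mean square of $\|\Pi\Psi_k\|$ is at most $(2k-1)\sqrt{T/(D-T)}\le\delta$. \hfill$\square$

\medskip
Below, $A_\mu=e_*e_\mu^{\rm T}-e_\mu e_*^{\rm T}$ is the generator of rotations between the indices $\mu$ and $*$ of $W$.

\section{Lower Bound for Every Residual}
\label{app:linf}

We prove Theorem \ref{thm:lower}(a). The use of random phases follows Tang and Wright \cite{TW}, and the argument is related to the analysis of faulty search by Regev and Schiff \cite{Regev}.

Let $\zeta_1,\ldots,\zeta_N,\zeta_*$ be independent and uniform on the unit circle, and choose $\varphi\in[0,\pi/2]$ with $\sin\varphi=4\epsilon$. Set
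\begin{equation}
W^{(0)}=\mathrm{diag}(\zeta_1,\ldots,\zeta_N,\zeta_*),\qquad W^{(\mu)}=W^{(0)}e^{\varphi A_\mu},
\end{equation}
and call the final states $\Psi^{(0)}$ and $\Psi^{(\mu)}$. All residuals vanish for $W^{(0)}$, whereas $r_\mu=4\epsilon\,\mathrm{Re}\,\zeta_*$ for $W^{(\mu)}$.

With probability $2/3$, $|\mathrm{Re}\,\zeta_*|>1/2$. In that case the event $\max_\nu|\hat r_\nu|>\epsilon$ has probability at most $1/3$ for $W^{(0)}$ and at least $2/3$ for $W^{(\mu)}$. The two states are then at distance at least $1/3$, so
\begin{equation}
\label{eq:far}
\Ex\|\Psi^{(\mu)}-\Psi^{(0)}\|^2\ge\frac2{27}.
\end{equation}

Now replace $U$ by the contraction $U(1-\Pi)$ in every call, and write $\Xi^{(0)}$ and $\Xi^{(\mu)}$ for the resulting vectors. Their norms are at most one. Exchanging the calls one at a time gives $\|\Psi-\Xi\|\le\sum_k\|\Pi\Psi_k\|$, whose root mean square is at most $T\delta$ by Lemma \ref{lem:hide}.

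For fixed $z$, the vector $\Xi^{(0)}=\sum_\alpha\zeta^\alpha\xi_\alpha$ is a polynomial in $\zeta_1,\ldots,\zeta_N$ of total degree at most $T$, and it does not involve $\zeta_*$. The vector $\Xi^{(\mu)}$ is a polynomial in all $N+1$ phases. Its part that is constant in $\zeta_*$ is obtained from $\Xi^{(0)}$ by replacing $\zeta_\mu$ with $\zeta_\mu\cos\varphi$. Distinct monomials are orthogonal, so
\begin{equation}
\Ex_\zeta\braket{\Xi^{(0)}|\Xi^{(\mu)}}=\sum_\alpha(\cos\varphi)^{\alpha_\mu}\|\xi_\alpha\|^2,\qquad
\Ex_\zeta\|\Xi^{(0)}\|^2=\sum_\alpha\|\xi_\alpha\|^2\le1.
\end{equation}
Using $1-(\cos\varphi)^{\alpha_\mu}\le\alpha_\mu\sin^2\varphi$, we find
\begin{equation}
\Ex_\zeta\|\Xi^{(\mu)}-\Xi^{(0)}\|^2\le1-\Ex_\zeta\|\Xi^{(0)}\|^2+32\epsilon^2\sum_\alpha\alpha_\mu\|\xi_\alpha\|^2 .
\end{equation}
We have $1-\|\Xi^{(0)}\|^2\le2\|\Psi^{(0)}-\Xi^{(0)}\|$ and $\sum_\mu\alpha_\mu\le T$. Averaging over $z$ and a uniformly random $\mu$ bounds the right side by $2T\delta+32\epsilon^2T/N$. With Eq.~\ref{eq:far} and Minkowski's inequality,
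\begin{equation}
\sqrt{2/27}\le2T\delta+\sqrt{2T\delta+32\epsilon^2T/N}.
\end{equation}
Since $2T\delta\le1/100$, this forces $32\epsilon^2T/N\ge0.058$, which implies the claim.

\section{Lower Bounds for the Residual Vector}
\label{app:l2}

We prove parts (b) and (c) of Theorem \ref{thm:lower}. The first step is the van Trees inequality \cite{Gill}, which we derive on the orthogonal group. The second is a linear bound on the Fisher information, in the spirit of References \citenum{DDM} and \citenum{Yoshida}. Lemma \ref{lem:hide} is what makes a linear bound possible for a unitary.

Let $W$ be real orthogonal, and let $\partial_\mu$ be the derivative along $We^{tA_\mu}$ at $t=0$. With $x=W_{**}$, we have $\partial_\mu r_\mu=x$ and $\partial_\mu x=-r_\mu$. Give $W$ the continuously differentiable density $\pi\propto\max(x,0)^{N+1}$ relative to Haar measure.

Under Haar measure, $x^2$ has the beta distribution with parameters $(1/2,N/2)$. Under $\pi$, the parameters become $(N/2+1,N/2)$, so $\Ex[(1-x^2)/x^2]=1$. It follows that
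\begin{equation}
\Ex\sum_\mu(\partial_\mu\ln\pi)^2=(N+1)^2,\qquad\Ex\,x\ge(\Ex\,x^{-2})^{-1/2}=2^{-1/2},
\end{equation}
where we used $\|r\|^2=1-x^2$ and Jensen's inequality.

Let $f$ be the probability of the algorithm's measurement record given $W$ and $z$, and put $F=\Ex\sum_\mu(\partial_\mu\ln f)^2$. Haar measure is invariant under the flow, so integration by parts gives
\begin{equation}
\Ex\left[(\hat r_\mu-r_\mu)\,\partial_\mu\ln(\pi f)\right]=\Ex\,x.
\end{equation}
We sum over $\mu$ and apply the Cauchy--Schwarz inequality. The cross terms between $\pi$ and $f$ vanish, because $\partial_\mu f$ sums to zero over records. Hence
\begin{equation}
\label{eq:vantrees}
\Ex\|\hat r-r\|^2\ge\frac{N^2}{2(N+1)^2+2F}.
\end{equation}
This is an average over $W$ and $z$, so some instance satisfies the same bound. It remains to bound $F$. For any measurement of a pure state $\Psi$, the Fisher information along $\partial_\mu$ is at most $4\|\partial_\mu\Psi\|^2$.

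For part (c), the derivative of each call has norm at most one, so each run has $\|\partial_\mu\Psi\|\le d$. Fisher information adds over adaptively chosen runs. Thus $F\le4d^2SN$, and Eq.~\ref{eq:vantrees} gives the claim.

For part (b), the derivative of the controlled call $\tilde U$ is $\tilde U\tilde A$, where
\begin{equation}
\tilde A=\ket1\!\bra1\otimes\left(\ket{z_T}\!\bra{\Phi_\mu}-\ket{\Phi_\mu}\!\bra{z_T}\right).
\end{equation}
Write $\dot\Psi_k=\partial_\mu\Psi_k$. Then $\dot\Psi_1=0$, $\|\dot\Psi_k\|\le T$, and
\begin{equation}
\|\dot\Psi_{k+1}\|^2=\|\dot\Psi_k\|^2+\|\tilde A\Psi_k\|^2+2\,\mathrm{Re}\braket{\dot\Psi_k|\tilde A\Psi_k}.
\end{equation}
If $\Pi_\mu$ projects onto $\ket{\Phi_\mu}$, the last two terms are at most
\begin{equation}
\label{eq:increment}
\|\Pi_\mu\Psi_k\|^2+\|\Pi\Psi_k\|^2+2\|\Pi\dot\Psi_k\|+2T\|\Pi\Psi_k\|.
\end{equation}
The eigenvalues of $\tilde A$ are $0$ and $\pm i$, so $\tilde A=(e^{\pi\tilde A/2}-e^{-\pi\tilde A/2})/2$. Therefore $\dot\Psi_k$ is a sum of $k-1$ half-differences of states in which one call uses $We^{\pm\pi A_\mu/2}$ in place of $W$. Lemma \ref{lem:hide} applies to each of these states, which gives $\Ex_z\|\Pi\dot\Psi_k\|\le T\delta$.

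The last three terms of Eq.~\ref{eq:increment} thus have mean at most $\delta^2+4T\delta\le5T\delta$. The first term sums to at most one over $\mu$, which is the step that produces the extra factor of $N$ in the bound. Summing over $k$ and $\mu$, and using Eq.~\ref{eq:delta},
\begin{equation}
F\le4\left(T+5NT^2\delta\right)\le4T+\frac1{10}.
\end{equation}
Since $2(N+1)^2+1/5\le9N^2$, Eq.~\ref{eq:vantrees} proves part (b).

\section{Variance of the Reference-Shift Rule for the Ising Chain}
\label{app:tfim}

Let $G$ be either group, with $n_G$ Pauli terms. Let $m$ and $V$ be its mean and variance in $\psi$, and let $m_\mu$ and $V_\mu$ be those in $\psi_\mu=U\Phi_\mu$. Put $g_\mu=\mathrm{Re}\bra{\psi_\mu}G\ket\psi$. The variance of $G$, averaged over the two shifted states $(\psi\pm\psi_\mu)/\sqrt2$, is
\begin{eqnarray}
\bar V_\mu&=&\frac{V+V_\mu}2+\frac{(m-m_\mu)^2}4-g_\mu^2\nonumber\\
&\ge&\frac V2+\frac14\bra{\psi_\mu}(G-m)^2\ket{\psi_\mu}-g_\mu^2 .
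\end{eqnarray}
The state $\psi$ and the $\psi_\mu$ form an orthonormal basis of the even-parity sector. For $n\ge3$, the traces of $G$ and $G^2$ over that sector are $0$ and $(N+1)n_G$. Hence
\begin{equation}
\sum_\mu\bra{\psi_\mu}(G-m)^2\ket{\psi_\mu}=(N+1)(n_G+m^2)-V,\qquad\sum_\mu g_\mu^2\le V.
\end{equation}
Because $N\ge3$, the total coefficient of $V$ is $N/2-5/4>0$, and so $\sum_\mu\bar V_\mu\ge(N+1)(n_G+m^2)/4$.

Each of the $4N$ measurements receives $S/(4N)$ shots, so the mean squared error is $(2N/S)\sum_G\sum_\mu\bar V_\mu$. Finally, $\sum_Gn_G=\lambda$, and the two means add to $E$, so their squares add to at least $E^2/2$. This proves Eq.~\ref{eq:tfimvar}.

\end{document}
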